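# Current large deviations of boundary-driven inclusion and exclusion processes at every $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baek, Kafri and Lecomte computed the current cumulant generating function of the symmetric inclusion and partial exclusion processes on a chain of $L$ sites. They worked in the limit of a large site parameter $N$ and assumed that the optimal profile is time independent. We prove their formula without this assumption, and show that it requires only the product $NL$ to be large. The result holds in every dimension and at finite times, with a power-law error bound. At fixed $N$ it gives a rigorous derivation of the additivity prediction for the inclusion process, whose mobility is strictly convex. We also prove that the tails of the inclusion current follow the hydrodynamic prediction for arbitrarily large currents, and we locate the breakdown of hydrodynamics for exclusion at every $N$. Finally, we disprove the conjecture that an unbounded mobility guarantees hydrodynamic tails.

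## I. Introduction

The current between two reservoirs is a basic observable of a nonequilibrium steady state. For diffusive systems, its large deviations are usually computed from macroscopic fluctuation theory [1] together with the additivity principle [2,3], which asserts that the optimal profile does not depend on time. At constant diffusivity this can be justified by convexity when the mobility is concave, as it is for exclusion. For a convex mobility it can fail, and on a ring it does [4].

Baek, Kafri and Lecomte (BKL) [5] studied the symmetric partial exclusion process (SPEP) and the symmetric inclusion process (SIP) on a finite chain. They obtained the cumulant generating function (CGF) of the current from a time-independent saddle point at $N\to\infty$. Their fluctuation analysis excludes continuous transitions to other saddles, but not discontinuous ones. They found that hydrodynamics describes arbitrarily large currents in the SIP, and conjectured the same for every model with unbounded mobility.

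Two later developments come closest to the present work. Giardinà and Sasamoto [6] proved a finite-time path large deviation principle at large $N$ on a fixed lattice. They describe the hydrodynamic large deviations of the SIP as an open problem, because the usual superexponential estimate is unavailable. Albert *et al.* [7] derived the large-$L$ CGF of the $N=1$ chain from a noisy quantum model, under scaling assumptions on its correlation matrix. In dimensions $d\ge2$ further care is needed, since the related Kipnis–Marchioro–Presutti model has pathological path large deviations [8].

Here we prove the BKL formula directly from the microscopic dynamics, uniformly in $N$ and $L$ and for every $d$. We write the generating function as the average of a random determinant, and then show that no change of the noise with affordable entropy can shift that determinant at leading order. The determinant involves only bounded matrices, so the unbounded occupation numbers of the SIP never have to be estimated.

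Several ingredients are borrowed. The random hopping model is a block version of the quantum exclusion and inclusion processes [9,10]. Its biased correlation matrix was studied in [7,11], and the determinant is of Levitov–Lesovik type [12]. The reduction to a single parameter $\omega$ goes back to [3,13], and the stationary profiles are those of [5] in other coordinates. The main new step is the pair of stability estimates in Proposition 3.

Section II defines the models. Section III states and derives the main theorem. Section IV treats extreme currents, and Sec. V gives the counterexample. We conclude in Sec. VI. The longer calculations are in the appendices.

## II. Large-$N$ models

### A. Microscopic dynamics

Let $\Lambda=\{1,\dots,L\}^d$, $V=L^d$ and $L'=L+1$, and let $N\ge1$ be an integer. A particle jumps from $k$ to a neighbor $l$ at rate

$$n_k(N+sn_l),\qquad s=+1\ \text{(SIP)},\qquad s=-1\ \text{(SPEP)}.$$

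Edges inside $\Lambda$ are called bulk edges. A contact edge joins each site with $k_1=1$ to reservoir $a$, and each site with $k_1=L$ to reservoir $b$. The same rates apply on contact edges, with frozen values $n_a=N\rho_a$ and $n_b=N\rho_b$. The densities are positive, and smaller than one for the SPEP. For $d=1$ these are the models of [5].

The system starts in equilibrium with $b$, that is, in the product measure with site generating function $[1-s\rho_b(z-1)]^{-sN}$. We write $Q_t$ for the net number of particles received from $a$ up to time $t$, and $\langle\cdot\rangle$ for the average over the process.

### B. Current CGF

Define

$$\omega=\rho_a(1+s\rho_b)(e^\lambda-1)+\rho_b(1+s\rho_a)(e^{-\lambda}-1).$$

The condition $s\omega<1$ holds for every real $\lambda$ in the SPEP. In the SIP it means $\lambda_-<\lambda<\lambda_+$, where $\lambda_+=\ln(1+1/\rho_a)$ and $\lambda_-=-\ln(1+1/\rho_b)$. Put

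$$f_L(w)=LL'\sin^2\frac{\arcsin\sqrt w}{L'},\qquad f_\infty(w)=\arcsin^2\sqrt w .$$

These functions are analytic on $\mathbb C\setminus[1,\infty)$, and $f_L\to f_\infty$ locally uniformly.

The BKL formula for the CGF per unit of $N^2t$ is $\psi_L=sf_L(s\omega)/L$. The additivity prediction for diffusivity $1$ and mobility $\sigma=2\rho(1+s\rho)$ is obtained by replacing $f_L$ with $f_\infty$ [2,13].

## III. Current large deviations at finite $N$

The large deviation speed and the small parameter are

$$\mathcal N=N^2L^{d-2}t,\qquad \varepsilon=\frac1{NL}+\frac{L^2}{Nt}.$$

We assume $Nt\ge L^2$ throughout, so that $\mathcal N\ge NV$.

**Theorem 1.** *Let $\mathcal K\subset(-\infty,1)$ be compact. There are $C,\gamma>0$, depending only on $d$ and $\mathcal K$, such that for both models and whenever $s\omega\in\mathcal K$,*

$$\Big|\frac1{\mathcal N}\ln\langle e^{\lambda Q_t}\rangle-sf_L(s\omega)\Big|\le C\varepsilon^\gamma .\tag{1}$$

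Taking $t\to\infty$ and $N\to\infty$ at fixed $L$ gives the BKL formula. The limit is analytic, so there is no dynamical transition of either kind. The densities enter only through $\omega$, so the scaling called SIP$(1+\alpha)$ in [5] is covered too.

Taking $L\to\infty$ with $t/L^2\to\infty$ at fixed $N$, even $N=1$, gives the additivity prediction in every dimension. Independence of the dimension was predicted hydrodynamically in [14].

### A. A random determinant

We work on $\mathbb C^\Lambda\otimes\mathbb C^N$. Let $P_k$ project on site $k$, and let $R_{kl}$ denote the $N\times N$ blocks of a matrix $R$. The norm $\|\cdot\|$ is Euclidean for vectors and Hilbert–Schmidt for matrices.

Let $W_t$ be a Hermitian matrix whose blocks vanish except on bulk edges. On each bulk edge the entries of $W_{kl}=W_{lk}^*$ are independent complex Brownian motions of variance $t$. Their law and expectation are $\mathbb P$ and $\mathbb E$. Set

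$$A=N\sum_{k_1=1}P_k,\qquad B=N\sum_{k_1=L}P_k,\qquad dU=i\circ dW\,U-\tfrac12(A+B)U\,dt,$$

in the Stratonovich sense, with $U_0=1$. For $g\in L^2(\mathbb R_+;\mathbb C^\Lambda\otimes\mathbb C^N)$ define

$$K_tg=U_t\int_0^tU_r^{-1}A^{1/2}g(r)\,dr,\qquad T_t=\int_0^tK_r^*BK_r\,dr,\qquad \mathcal T_t=T_t+K_t^*K_t .$$

For $w<1$ and $z\in[-\frac12,\frac12]^\Lambda$, put $Z=\sum_kz_kP_k$ and

$$X_t(z)=-\ln\det(1-wT_t-K_t^*ZK_t),\qquad Y_t(w)=-\ln\det(1-w\mathcal T_t),$$

$$G=K_t(1-wT_t)^{-1}K_t^*,\qquad R=G(1-ZG)^{-1}.$$

Since $X_t(z)=X_t(0)-\ln\det(1-ZG)$, derivatives in $z$ are given by

$$\partial_kR=RP_kR,\qquad m_k:=\frac{\partial_kX}N=\frac{\operatorname{tr}P_kR}N,\qquad q_{kl}:=\partial_k\partial_lX=\|R_{kl}\|^2 .$$

Finally, define

$$\mathcal H(z,m)=\sum_{\text{all edges }kl}h_{kl},\qquad h_{kl}=(z_l-z_k)(m_k-m_l)+(z_l-z_k)^2m_km_l,$$

with reservoir values $(z_a,m_a)=(0,1)$ and $(z_b,m_b)=(w,0)$.

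**Lemma 1.** *We have $0\le\mathcal T_t\le1$, $\operatorname{tr}\mathcal T_t\le t\operatorname{tr}A$ and $0\le R\le2$. Moreover*

$$dX_t(z)=N^2\mathcal H\big(z,m(z)\big)\,dt+dM_t(z),\qquad dM=2\sum_{\text{bulk}}\operatorname{Im}\operatorname{tr}(\eta_{kl}^*\,dW_{kl}),\tag{2}$$

*where $\eta_{kl}=(z_l-z_k)R_{kl}$. The quadratic variation $[M]$ grows at rate $2\|\eta\|^2=2\sum_{\rm bulk}\|\eta_{kl}\|^2$.*

**Lemma 2.** *If $s\omega<1$, then*

$$\langle e^{\lambda Q_t}\rangle=\mathbb E\,e^{sY_t(s\omega)}=\mathbb E\det(1-s\omega\mathcal T_t)^{-s}.\tag{3}$$

Both lemmas are proved in Appendix A. The bound on $R$ gives

$$0\le m_k\le2,\qquad \sum_lq_{kl}\le4N,\qquad |X_t(z)-Y_t(w)|\le2NV\quad(0\le w\le\tfrac12).\tag{4}$$

### B. Stationary profiles

Let $w=\sin^2\alpha\in(0,\frac14]$ and $y_k=\alpha(1-k_1/L')$. The profiles

$$z_k^*=\sin^2\alpha-\sin\alpha\cos\alpha\tan y_k,\qquad m_k^*=\frac{\sin2y_k}{\sin2\alpha}$$

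take the reservoir values at $k_1=0$ and $k_1=L'$. They satisfy $0\le z^*\le w$ and $|z_l^*-z_k^*|\le Cw/L$ on every edge.

On transverse edges, $h$ and its first derivatives vanish. On an edge with $l_1=k_1+1$, substitution gives

$$h=\sin^2\frac\alpha{L'},\qquad \partial_{z_l}h=-\partial_{z_k}h=\frac{\sin(2\alpha/L')}{\sin2\alpha},$$

$$\cos^2y_k\,\partial_{m_k}h=-\cos^2y_l\,\partial_{m_l}h=\tfrac14\sin2\alpha\,\sin\frac{2\alpha}{L'} .$$

Hence $(z^*,m^*)$ is a critical point of $\mathcal H$. Writing $\delta=m(z^*)-m^*$, we have exactly

$$\mathcal H\big(z^*,m(z^*)\big)=L^{d-2}f_L(w)+\sum_{\rm bulk}(z_l^*-z_k^*)^2\delta_k\delta_l .\tag{5}$$

### C. Stability under a change of the noise

Let $\tilde{\mathbb P}$ be any law of the noise on $[0,t]$ with finite relative entropy $S$ with respect to $\mathbb P$. A bar denotes the expectation $\tilde{\mathbb E}$ of a time average over $[0,t]$.

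For a continuous $\mathbb P$-martingale $M$ with $M_0=0$ and bounded quadratic variation, the entropy inequality gives $\tilde{\mathbb E}(xM_t-\frac12x^2[M]_t)\le S$ for every real $x$. Therefore

$$|\tilde{\mathbb E}M_t|^2\le2S\,\tilde{\mathbb E}[M]_t .\tag{6}$$

**Proposition 3.** *There is $w_1\in(0,\frac14]$, depending only on $d$, with the following property. Let $0<w\le w_1$ and $S\le C_0\mathcal N$, and put $\gamma_0=1/(12d+12)$.*

*(a) If $|z_k|\le\frac12$ and $|z_l-z_k|\le C_1/L$ on all edges, then*

$$\overline{\textstyle\sum_{\rm bulk}q_{kl}(z)}\le CNVL^{-1/3}.$$

*(b) We have*

$$\overline{\|\delta\|^2}\le CV\Big(\frac{L^2}{Nt}+N^{-1/2}L^{-\gamma_0}\Big).$$

*The constants depend only on $d$, $C_0$ and, in (a), $C_1$.*

The proof is in Appendix B. Part (a) makes the noise in (2) negligible, and part (b) does the same for the last term of (5).

### D. Proof of Theorem 1

*Step 1: an a priori bound.* Take $w=w_1$ and $z=z^*$ in (2). Then $|\mathcal H|\le CL^{d-2}$ and $[M]_t\le C\mathcal N$. Since $w_1\operatorname{tr}\mathcal T_t\le Y_t(w_1)$, Eqs. (4) and (6) give, for every $\tilde{\mathbb P}$,

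$$\tilde{\mathbb E}\operatorname{tr}\mathcal T_t\le C\big(\mathcal N+\sqrt{\mathcal NS}\big).\tag{7}$$

*Step 2: small $w$.* Suppose $S\le C_0\mathcal N$ and $0<w\le w_1$. By (6) and Proposition 3(a),

$$|\tilde{\mathbb E}M_t(z^*)|\le C\mathcal N\,N^{-1/2}L^{-1/6}.$$

Combining this with (2), (4), (5) and Proposition 3(b), we get

$$\big|\mathcal N^{-1}\tilde{\mathbb E}Y_t(w)-f_L(w)\big|\le C\varepsilon^{\gamma_0}.\tag{8}$$

*Step 3: continuation in $w$.* The spectrum of $\mathcal T_t$ lies in $[0,1]$. So the function inside the modulus in (8) is analytic on $\mathbb C\setminus[1,\infty)$. On compact subsets $|Y_t(w)|\le C\operatorname{tr}\mathcal T_t$, so by (7) this function is bounded uniformly in $N,L,t$.

Choose a bounded domain containing $\mathcal K\cup[0,w_1]$ whose closure avoids the cut. By the two-constants theorem, a bounded analytic function on this domain that is $O(x)$ on $[0,w_1]$ is $O(x^\beta)$ on $\mathcal K$. Here $\beta>0$ is a lower bound on the harmonic measure of the segment. Thus (8) holds for all $w\in\mathcal K$, with exponent $\gamma=\beta\gamma_0$.

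*Step 4: the tilted law.* Let $Y=Y_t(s\omega)$ and choose $d\tilde{\mathbb P}\propto e^{sY}d\mathbb P$. Its entropy is finite because $Y$ is bounded. By Jensen's inequality and the definition of $S$,

$$s\,\mathbb EY\le\ln\mathbb Ee^{sY}=s\,\tilde{\mathbb E}Y-S\le s\,\tilde{\mathbb E}Y .\tag{9}$$

In particular $S\le s(\tilde{\mathbb E}Y-\mathbb EY)\le C(\mathcal N+\sqrt{\mathcal NS})$ by (7). Hence $S\le C_0\mathcal N$, with $C_0$ depending only on $d$ and $\mathcal K$.

Step 3 now applies to both $\mathbb P$ and $\tilde{\mathbb P}$. Both ends of (9) equal $\mathcal N[sf_L(s\omega)+O(\varepsilon^\gamma)]$, and (3) gives (1). ∎

## IV. Comparison with hydrodynamic results

### A. SIP

Convergence of the CGF inside its domain does not by itself give the probability of currents that diverge on the hydrodynamic scale. The next theorem does. For $1\le L\le\infty$ put

$$I_L(j)=\sup_{\lambda_-<\lambda<\lambda_+}\big[\lambda j-f_L(\omega)\big].$$

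This function vanishes at $\bar\jmath_L=(\rho_a-\rho_b)L/L'$.

**Theorem 2.** *Fix $d,\rho_a,\rho_b$ and $j_0>0$. For the SIP, as $\varepsilon\to0$,*

$$\sup_{j\ge\bar\jmath_L+j_0}\left|\frac{-\ln\operatorname{Prob}(Q_t\ge j\mathcal N)}{\mathcal N I_L(j)}-1\right|\to0 .$$

*If also $L\to\infty$, then $I_L$ may be replaced by the hydrodynamic rate function $I_\infty$. The corresponding statement holds for the lower tail.*

There is no upper limit on $j$, and $N$ may stay fixed.

*Proof.* It suffices to treat sequences along which $L$ is constant or diverges, and $j$ converges or diverges. Let $f$ be the limit of $f_L$. In either case $f'(w)\to\infty$ as $w\uparrow1$.

Suppose $j$ converges. The limiting CGF $f(\omega(\lambda))$ is analytic and strictly convex, and its derivative maps $(\lambda_-,\lambda_+)$ onto $\mathbb R$. The Chernoff and tilting bounds of the Gärtner–Ellis theorem [15] then use only this interval, and they give the claim.

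Suppose $j\to\infty$. Then $I_L(j)=\lambda_+j+O(1)$ uniformly in $L\le\infty$. Chernoff's bound at any fixed $\lambda<\lambda_+$ gives the required upper bound on the probability.

For the lower bound, let $\tau_i$ be the eigenvalues of $\mathcal T_t$. For $\tau\in[0,1]$ we can factorize

$$1-\tau\omega=[1-\nu(e^\lambda-1)][1-\nu'(e^{-\lambda}-1)],$$

where $\nu,\nu'\ge0$ solve $\nu(1+\nu')=\tau\rho_a(1+\rho_b)$ and $\nu'(1+\nu)=\tau\rho_b(1+\rho_a)$. Thus $\nu'\le C\tau$, and $\nu(\tau)$ increases to $\rho_a$ as $\tau\uparrow1$. By (3), $Q_t$ has the law of $\sum_i(g_i-g_i')$. Given the noise, these are independent geometric variables with means $\nu(\tau_i)$ and $\nu'(\tau_i)$.

Fix $\tau_0\in(0,1)$. By Step 3 and convexity in $w$,

$$\mathcal N^{-1}\,\mathbb E\sum_i\frac{\tau_i}{1-w\tau_i}\to f'(w)\qquad(w<1).$$

Since $f'$ is unbounded near $1$ and $\mathbb E\operatorname{tr}\mathcal T_t\le C\mathcal N$, we eventually have $\mathbb E\sum_{\tau_i>\tau_0}\tau_i\ge c\mathcal N$ for some $c>0$.

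Theorem 1 at $\omega=\frac12$ gives $\mathbb Ee^{\operatorname{tr}\mathcal T_t/2}\le e^{C\mathcal N}$, so $\mathbb E(\operatorname{tr}\mathcal T_t)^2\le C\mathcal N^2$. For a large constant $C'$, the event

$$\{\max_i\tau_i>\tau_0,\ \operatorname{tr}\mathcal T_t\le C'\mathcal N\}$$

therefore has probability bounded below. On this event, Markov's inequality gives $\sum_ig_i'\le C''\mathcal N$ with conditional probability at least $\frac12$. Let the geometric variable belonging to the largest eigenvalue carry the whole current. This gives

$$\operatorname{Prob}(Q_t\ge j\mathcal N)\ge c'\,[1+1/\nu(\tau_0)]^{-(j+C'')\mathcal N-1}.$$

Take the limit along the sequence, and then let $\tau_0\uparrow1$. For the lower tail, exchange the roles of $g$ and $g'$. ∎

### B. SPEP

For $d=1$ let $\psi_{N,L}=\lim_{t\to\infty}(N^2t)^{-1}\ln\langle e^{\lambda Q_t}\rangle$. For $\omega>0$ put $\theta=2\operatorname{arcsinh}(\sqrt\omega)/L'$. The BKL value is then $\psi_L=L'\sinh^2(\theta/2)$, and the hydrodynamic value is $\psi^{\rm hyd}=L'\theta^2/4$.

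**Theorem 3.** *For the SPEP chain, all $N,L\ge1$, all $\omega>0$ and every integer $\ell\ge2$,*

$$1\le\frac{\psi_{N,L}}{\psi_L}\le1+\min\Big\{\frac2N,\ \frac1{\ell-1}+4\ell^2\sinh^2\frac\theta2\Big\}.$$

The proof is in Appendix C. It follows that $\psi_{N,L}/\psi^{\rm hyd}\to1$ if and only if $\theta\to0$. At fixed densities and $L\to\infty$, this means $|\lambda|=o(L)$. The threshold found in [5] at $N=\infty$ is therefore the threshold at every $N$, including simple exclusion.

## V. Failure of the mobility criterion

We now show that an unbounded mobility does not guarantee hydrodynamic tails.

Let $p(n)=e^{-n^2}$ for $n\ge0$. On a chain, let a particle jump from a site holding $n$ particles to a neighbor holding $m$ at rate

$$c(n,m)=\frac1{p(n)p(m)}\sum_{i=0}^mp(n+i)\,p(m-i)\big[(n+i)^2-(m-i)^2\big].$$

At fixed $n+m$, the summand is odd under exchange of the two occupations. Consequently $c(0,m)=0$, and for $n\ge1$ we have $c(n,m)>0$ and

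$$p(n)p(m)\,c(n,m)=p(n-1)p(m+1)\,c(m+1,n-1),$$

$$c(n,m)-c(m,n)=n^2-m^2 .$$

This is a gradient model, reversible for the product measures with weights $p(n)e^{\mu n}$. Reservoirs inject at rates $e^{\mu_a}$ and $e^{\mu_b}$, and remove at rate $p(n-1)/p(n)$. We start from the empty chain.

Let $\rho$ and $u$ be the equilibrium means of $n$ and $n^2$. The transport coefficients are

$$D=\frac{du}{d\rho},\qquad \sigma=2D\operatorname{Var}n=4\rho\operatorname{Var}n+2\big\langle(n-\rho)^3\big\rangle_\mu .$$

The central moments of this discrete Gaussian are bounded uniformly in $\mu$, and its variance is bounded below for $\mu\ge0$. Hence $\sigma$ is unbounded, while $\sigma\le C\sqrt{1+u}$.

The hydrodynamic cost per unit time of a current $J=j/L$ is [2]

$$I^{\rm hyd}(J)=\frac1L\inf_u\int_0^1\frac{(j+u')^2}{2\sigma}\,dx,$$

with $u(0)$ and $u(1)$ fixed. Let $u_{\max}$ be the maximum of a trial profile. Apply the Cauchy–Schwarz inequality on $[0,1]$, and on the interval from $0$ to the maximum. For large $j$ this gives

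$$\int_0^1(j+u')^2dx\ge\big(\max\{j,u_{\max}\}-C\big)^2 .$$

Since $\sigma\le C\sqrt{1+u_{\max}}$, it follows that $I^{\rm hyd}\ge cj^{3/2}/L$.

On the lattice, let $\lceil Jt\rceil$ particles cross one at a time, with no other jumps. This takes $k=L'\lceil Jt\rceil$ jumps. Each has rate at least $c$, and the total escape rate stays below $C$. The probability is at least $e^{-Ct}(ct)^k/k!$, so

$$\limsup_{t\to\infty}\Big[-\frac1t\ln\operatorname{Prob}(Q_t\ge Jt)\Big]\le C+L'J\ln(L'J/c).$$

At $J=L^2$ the true cost is $O(L^3\ln L)$, whereas $I^{\rm hyd}\ge cL^{7/2}$. Their ratio tends to zero, which disproves the conjecture of [5].

## VI. Conclusions

The large-$N$ formula of [5] holds without an additivity assumption, whenever $NL$ is large and in every dimension. For the SIP, the hydrodynamic rate function is correct at fixed $N$ for currents of any size. This is a property of the model, and does not follow from unbounded mobility alone.

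The results concern the current only; we have not proved a path large deviation principle for the density. The determinant representation requires integer $N$. The exponent $\gamma$ is not optimized, and the fluctuation calculation of [5] suggests that the true long-time error in (1) for the chain is of order $1/(NL)$.

## Appendix A: The determinant representation

### 1. Proof of Lemma 1

For $y=K_tg$ the noise conserves $\|y\|^2$. Hence

$$\frac d{dt}\|y\|^2=-\|A^{1/2}y\|^2-\|B^{1/2}y\|^2+2\operatorname{Re}(A^{1/2}y,g)\le\|g(t)\|^2-\|B^{1/2}y\|^2 .$$

Integration gives $\mathcal T_t\le1$. Then $1-wT_t\ge K_t^*K_t$, so $0\le G\le1$ and $0\le R\le2$.

The increment of $U_t^{-1}K_t$ over $[t,t+dt]$ acts only on that interval, where $(1-wT_t)^{-1}$ is the identity. Also $\dot T_t=K_t^*BK_t$ in trace norm. Differentiating $U_t^{-1}GU_t^{*-1}$ therefore gives

$$dG=i[\circ dW,G]+\big(A-\tfrac12\{A+B,G\}+wGBG\big)dt,\qquad dX_t(0)=w\operatorname{tr}(BG)\,dt .$$

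At $w=0$ this yields $\frac d{dt}\operatorname{tr}\mathcal T_t\le\operatorname{tr}A$.

The differential of $-\ln\det(1-ZG)$ is $\operatorname{tr}(E\,dG)$, with $E=Z+ZRZ$. We have $EG=ZR$, $GE=RZ$ and $GEG=R-G$. The terms containing $A$ and $B$ thus contribute the drift

$$\operatorname{tr}A(Z+ZRZ-ZR)+\operatorname{tr}B(w-Z)R .$$

This equals $N^2\sum h_{kl}$ over the contact edges.

Conjugating $G$ by $e^{i\,dW}$ has the same effect on $X$ as the change

$$dZ=-i[dW,Z]+N\sum_kP_k\sum_{l\sim k}(z_l-z_k)\,dt,$$

where only bulk neighbors are summed. It produces $\operatorname{tr}(R\,dZ)+\frac12\operatorname{tr}(R\,dZ\,R\,dZ)$. The first term gives $dM$ and the drift $N^2\sum_{\rm bulk}(z_l-z_k)(m_k-m_l)$. The second gives $N^2\sum_{\rm bulk}(z_l-z_k)^2m_km_l\,dt$. This proves (2). ∎

### 2. Proof of Lemma 2

The generating function $F_t(z)=\langle e^{\lambda Q_t}\prod_kz_k^{n_k}\rangle$ obeys $\partial_tF=\mathcal LF$. Reading off the jump rates, the linear operator $\mathcal L$ satisfies

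$$\mathcal Le^{s\Gamma}=e^{s\Gamma}\Big[sN^2\mathcal H(z,\nabla\Gamma/N)+\sum_{\rm bulk}(z_l-z_k)^2\partial_k\partial_l\Gamma\Big].\tag{10}$$

Here the reservoir values in $\mathcal H$ are $(z_a,m_a)=(e^{-\lambda},s\rho_ae^\lambda)$ and $(z_b,m_b)=(1,s\rho_b)$.

We read this equation as an identity of Taylor series in $(z-1,\lambda)$. All moments are finite, by comparison with a linear birth process. Since $\mathcal L$ never lowers the total degree, the Taylor coefficients solve finite closed systems of linear differential equations. They are therefore determined by $F_0$.

By (2) and Itô's formula, $\tilde F=\mathbb Ee^{sX_t}$ solves $\partial_t\tilde F=\mathcal L\tilde F$ with reservoir values $(0,1)$ and $(w,0)$, and $\tilde F_0=1$.

To connect the two problems, put $D(z)=1-s\rho_b(z-1)$ and change variables by

$$\tilde z=w+\kappa\frac{z-1}{D(z)},\qquad m=\frac{s\rho_b}{D(z)}+\frac{\kappa\,\tilde m}{D(z)^2}.$$

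Choose $w=s\omega$ and $\kappa=D(z_a)[D(z_a)m_a-m_b]$. This sends the physical reservoir values to $(0,1)$ and $(w,0)$. One has

$$1-h_{kl}=[1-(z_l-z_k)m_k][1+(z_l-z_k)m_l].$$

The two brackets equal their transformed versions multiplied by $D(z_l)/D(z_k)$ and by its inverse. So $h_{kl}$ is invariant. The operator $(z_l-z_k)^2\partial_k\partial_l$ is invariant too. Consequently

$$\prod_kD(z_k)^{-sN}\;\tilde F_t(\tilde z)$$

solves the physical equation, with the correct initial value. It is analytic near $(z,\lambda)=(1,0)$, because $\operatorname{tr}\mathcal T_t$ is bounded.

Setting $z=1$ gives (3) as an identity of Taylor series in $\lambda$. The moment series therefore converges, and (3) holds near $\lambda=0$. A moment generating function is singular at each finite endpoint of its interval of convergence. The right side of (3) is analytic on the interval $s\omega<1$, so the identity extends to that whole interval. ∎

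## Appendix B: Proof of Proposition 3

We write $\lesssim$ for an inequality up to an allowed constant. Let $\Delta$ be the graph Laplacian of $\Lambda$, with zero values at the reservoirs. Equation (2) may be differentiated in $z$, since $X$ is a smooth function of $z$ and the bounded matrix $G$. We will use $S\lesssim N^2Vt/L^2$.

### 1. Part (a)

*A test kernel.* Let $\Delta_0$ be the Laplacian of $\mathbb Z^d$. Let $p_n$ be the $n$-step kernel of the lazy walk $1+\Delta_0/4d$. For $n\ge1$ we have $p_n(0)\le\frac12$ and $p_n\lesssim n^{-1/2}$. Define

$$\beta=\frac{1-p_n(0)}{2d}\ge\frac1{4d},\qquad \varphi=\beta\,1_{\{0\}}-\frac1{4d}\sum_{i=0}^{n-1}p_i .$$

Then $|\varphi|\lesssim n$, and telescoping gives

$$\Delta_0\varphi=\beta\,1_{\{|x|=1\}}+p_n(0)1_{\{0\}}-p_n .\tag{11}$$

In particular $\Delta_0\varphi(0)=0$. By symmetry, $\varphi$ takes the same value at the origin and at its neighbors.

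Put $\varphi_{kl}=\varphi(k-l)$ and $\Phi=\sum_{k,l}\varphi_{kl}q_{kl}$. By (4), $|\Phi|\lesssim nNV$.

*The drift.* By (2) and the chain rule, the drift of $\Phi$ is

$$N^2\operatorname{tr}(\varphi\mathcal H_{zz})+2N\operatorname{tr}(\varphi\mathcal H_{zm}q)+\operatorname{tr}(\varphi q\mathcal H_{mm}q)+N\sum_{j,k,l}\mathcal H_{m_j}\varphi_{kl}\,\partial_jq_{kl}.$$

We estimate the four terms in order.

1. A bulk edge contributes $2m_km_l(\varphi_{kk}+\varphi_{ll}-2\varphi_{kl})=0$ to the first trace. Each of the $O(V/L)$ contact edges contributes $O(n)$.
2. The matrix $\mathcal H_{zm}-\Delta$ has $O(1)$ nonzero entries per row, each $O(1/L)$. By (4), it contributes $O(nN^2V/L)$.
3. The matrix $\mathcal H_{mm}$ is supported on edges, with entries $O(L^{-2})$. The third term is therefore $O(nN^2V/L^2)$.
4. The matrix $b=\sum_j\mathcal H_{m_j}P_j$ has operator norm $O(1/L)$, and $\sum_j\mathcal H_{m_j}\partial_jq_{kl}=2\operatorname{Re}\operatorname{tr}[(RbR)_{kl}R_{lk}]$. The last term is $\lesssim Nn\|RbR\|\,\|R\|\lesssim nN^2V/L$.

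What remains is $2N\operatorname{tr}(\varphi\Delta q)$. We have $(\varphi\Delta)_{kl}=\Delta_0\varphi(k-l)$ unless $l$ is one of the $O(V/L)$ boundary sites, where the difference is $O(n)$. Using (11), (4) and $q\ge0$ entrywise, we obtain

$$\text{drift of }\Phi\ \ge\ 4\beta N\sum_{\rm bulk}q_{kl}-CN^2V\big(n^{-1/2}+n/L\big).$$

*The noise.* The martingale part of $\Phi$ has the form (2), with $\eta_{kl}$ replaced by

$$2\Big(R\sum_j(\varphi_{lj}-\varphi_{kj})P_j\,R\Big)_{kl}+2(z_l-z_k)\big(R\,(\varphi\circ R)\,R\big)_{kl},$$

where $(\varphi\circ R)_{ij}=\varphi_{ij}R_{ij}$. The first block has norm $\lesssim n\sqrt N$. Also $\|\varphi\circ R\|\lesssim n\sqrt{NV}$. The quadratic variation thus grows at rate $\lesssim n^2NV$, and by (6) this martingale has mean $\lesssim nN^{3/2}Vt/L$ in absolute value.

Integrating over time and using $Nt\ge L^2$, we find

$$\overline{\textstyle\sum_{\rm bulk}q_{kl}}\lesssim NV\big(n^{-1/2}+n/L\big).$$

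Take $n=\lceil L^{2/3}\rceil$. ∎

### 2. Part (b)

All quantities are now evaluated at $z^*$. Put $v=(-\Delta)^{-1}\delta$ and $\Psi=(\delta,v)$. The Poincaré inequality gives

$$\|\nabla v\|\lesssim L\|\delta\|,\qquad \|v\|\lesssim L^2\|\delta\|,\qquad 0\le\Psi\lesssim L^2V .$$

*The drift.* Apart from the Itô correction, the drift of $\Psi$ is $2N[(v,\mathcal H_z)+N^{-1}(\mathcal H_m,qv)]$. Subtracting the critical point equations gives

$$(v,\mathcal H_z)=-\|\delta\|^2+2\sum_{\rm edges}(v_l-v_k)(z_l^*-z_k^*)(m_km_l-m_k^*m_l^*),$$

$$\mathcal H_{m_k}=\sum_{l\sim k}(z_l^*-z_k^*)^2\delta_l .$$

The sum in the first line is $O(w\|\delta\|^2)$. By (4), the operator norm of $q$ is at most $4N$, so $N^{-1}(\mathcal H_m,qv)=O(w^2\|\delta\|^2)$. These constants depend only on $d$. For $w_1$ small enough, this drift is at most $-N\|\delta\|^2$.

*Noise in a given direction.* For a vector $g$ vanishing at the reservoirs, write $\hat g=\sum_kg_kP_k$. The derivative of $\eta$ along $g$ is

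$$\xi_{kl}(g)=(g_l-g_k)R_{kl}+(z_l^*-z_k^*)(R\hat gR)_{kl}.$$

The bound on $R$ and the Poincaré inequality give

$$\|\xi(g)\|\lesssim\sqrt N\,\big(\|\nabla g\|+\|g\|/L\big)\lesssim\sqrt N\,\|\nabla g\| .\tag{12}$$

The eigenvectors of $-\Delta$ are

$$e_p(k)\propto\sin\frac{\pi p_1k_1}{L'}\prod_{i\ge2}\cos\frac{\pi p_i(k_i-\frac12)}L,\qquad 1\le p_1\le L,\quad 0\le p_i<L .$$

Normalize them by $\|e_p\|^2=V$. Then $|e_p|\lesssim1$ and $|\nabla e_p|\lesssim|p|/L$ pointwise, and the eigenvalues satisfy $E_p\asymp|p|^2/L^2$.

*The Itô correction.* It equals

$$\frac2{N^2}\sum_p\frac{\|\xi(e_p)\|^2}{E_pV}\lesssim\frac1{N^2}\Big(\sum_{\rm bulk}q_{kl}+N\sum_p|p|^{-2}\Big).$$

Since $\sum_p|p|^{-2}\lesssim V/L$, part (a) bounds its average by $CVL^{-1/3}/N$.

*The martingale.* Its quadratic variation grows at rate $8N^{-2}\|\xi(v)\|^2$. Split $v$ into the modes with $|p|\le p_0=L^{\gamma_0}$ and the rest.

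For the high modes, (12) gives $\|\xi(v_{\rm high})\|\lesssim L\sqrt{NV}/p_0$.

For a low mode, take $x=cL^{-1/12}$ with $c$ small. Both $z^*$ and $z^*+xe_p$ satisfy the hypotheses of (a). Moreover

$$R\hat e_pR=\frac{R(z^*+xe_p)-R(z^*)}x+O(x)$$

in operator norm. Applying (a) to both profiles gives

$$\overline{\textstyle\sum_{\rm bulk}\|(R\hat e_pR)_{kl}\|^2}\lesssim NV\big(x^{-2}L^{-1/3}+x^2\big)\lesssim NVL^{-1/6}.$$

Hence $\overline{\|\xi(e_p)\|^2}\lesssim|p|^2L^{-2}NVL^{-1/6}$. The coefficient of $e_p$ in $v$ is bounded by $CL^2/|p|^2$, because $\delta$ is bounded. Minkowski's inequality then gives

$$\Big(\overline{\|\xi(v_{\rm low})\|^2}\Big)^{1/2}\lesssim p_0^dL^{11/12}\sqrt{NV}=L\sqrt{NV}/p_0 .$$

By (6), the martingale has mean $\lesssim\sqrt N\,VtL^{-\gamma_0}$ in absolute value. Integrating the equation for $\Psi$ yields

$$Nt\,\overline{\|\delta\|^2}\lesssim L^2V+\frac{tV}{NL^{1/3}}+\sqrt N\,VtL^{-\gamma_0},$$

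which is (b). ∎

## Appendix C: Proof of Theorem 3

By Lemma 2 we may take $\rho_a=\rho_b=\frac12$ and $\lambda=L'\theta$. A diagonal similarity transformation spreads the bias evenly over the edges. Then $N^2\psi_{N,L}$ is the top eigenvalue of the generator with its right and left jump rates $r_e^\pm$ multiplied by $e^{\pm\theta}$ and its diagonal unchanged.

Put $x_k=n_k-N/2$, with $x_k=0$ outside the chain. On the edge $e=(k,k+1)$,

$$r_e^+-r_e^-=N(x_k-x_{k+1}),\qquad r_e^++r_e^-=\tfrac12N^2-2x_kx_{k+1}.$$

Let $\pi$ be the product binomial measure at half filling, and let $\kappa=\cosh\theta-1$. Note that $N^2\psi_L=\kappa L'N^2/2$.

*Lower bound.* The operator is the Markov generator with rates $e^{\pm\theta}r_e^\pm$ plus the potential $\sum_{e,\pm}(e^{\pm\theta}-1)r_e^\pm$. This Markov generator preserves $\pi$, because $\sum_e(r_e^+-r_e^-)=0$. By Jensen's inequality, the top eigenvalue is at least the $\pi$-mean of the potential, which is $\kappa L'N^2/2$.

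*Upper bounds.* Let $\phi$ be the top eigenvector, normalized in $L^2(\pi)$. Let $\mathcal D=\sum_e\mathcal D_e$ be its Dirichlet form for the unbiased dynamics. Let $\mathcal B$ be the quadratic form, at $\phi$, of the off-diagonal part of the unbiased generator. Then

$$N^2\psi_{N,L}=\kappa\mathcal B-\mathcal D .$$

In terms of spin-$N/2$ operators, a bulk edge contributes $2(S_k^xS_l^x+S_k^yS_l^y)\le N(N+2)/2$ to $\mathcal B$. A contact edge contributes $NS^x\le N^2/2$. This gives the factor $1+2/N$.

For the other bound, let $\langle\cdot\rangle_\phi$ be the average under $\phi^2\pi$, and set $g(j)=\sum_k\langle x_kx_{k+j}\rangle_\phi$. Then $\mathcal B=L'N^2/2-2g(1)-\mathcal D$.

For a site $i$ not on $e$, detailed balance and the Cauchy–Schwarz inequality give $|\langle x_i(r_e^+-r_e^-)\rangle_\phi|\le N^2\sqrt{\mathcal D_e}$. Hence

$$|g(j+1)-g(j)|\le N\sqrt{L'\mathcal D}\qquad(j\ge1).$$

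Now expand $\sum_k\langle(x_{k+1}+\dots+x_{k+\ell})^2\rangle_\phi\ge0$ and use $g(0)\le L'N^2/4$. This gives

$$-g(1)\le\frac{L'N^2}{4(\ell-1)}+\ell N\sqrt{L'\mathcal D}.$$

Therefore

$$N^2\psi_{N,L}\le\frac{\kappa L'N^2}2\Big(1+\frac1{\ell-1}\Big)+2\kappa\ell N\sqrt{L'\mathcal D}-\mathcal D .$$

The last two terms together are at most $\kappa^2\ell^2N^2L'$. Since $\kappa=2\sinh^2(\theta/2)$, the theorem follows. ∎
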